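\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homcp}{\mathrm{Hom}_{\mathrm{cp}}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{When $\ell$-closed $C^*$-algebras are $\ell$-open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable unital $C^*$-algebra with the lifting property is $\ell$-closed if and only if it is $\ell$-open, and that a separable commutative $C^*$-algebra is $\ell$-closed if and only if it is semiprojective. In particular, $C(\mathbb D)$ is not $\ell$-closed: a limit of normal elements that lift to normal elements need not have a normal lift. This answers several questions of Blackadar.
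\end{abstract}
\maketitle

\section{Introduction}

One way to study lifting problems for a $C^*$-algebra $A$ is to ask how the liftable $^*$-homomorphisms $A\to B/I$ sit inside the space of all $^*$-homomorphisms. Blackadar \cite{Bla16} calls $A$ \emph{$\ell$-open} if they always form a point-norm open set, and \emph{$\ell$-closed} if they always form a closed set. He showed that semiprojective $C^*$-algebras have both properties. Oyetunbi and Tikuisis \cite{OT} proved that $\ell$-open $C^*$-algebras are $\ell$-closed, and that unital commutative separable $\ell$-open $C^*$-algebras are semiprojective.

The known results suggested that $\ell$-closedness is much the weaker property. Brown, Douglas, and Fillmore \cite{BDF} proved that the operators of the form normal plus compact make up a norm-closed set, and Arveson \cite{Arv} proved that liftable completely positive contractions always form a closed set. Blackadar asked whether the former result holds for every ideal in every $C^*$-algebra, which amounts to asking whether $C(\mathbb D)$ is $\ell$-closed. He asked the same question for $c$, $c_0$ and $C^*(\mathbb F_\infty)$, and suggested that $C(X)$ might be $\ell$-closed for every absolute neighbourhood retract (ANR) $X$ \cite[Examples 6.4--6.6]{Bla16}. Enders and Shulman showed that a CW-complex $X$ with $C(X)$ $\ell$-closed has dimension at most three \cite[Corollary 5.15]{ES1}. The disc remained undecided. It is recorded as an open problem in \cite{OT}, where it is related to a question in \cite[p.~119]{BDF}.

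We show that for unital $C^*$-algebras, the two properties differ only in the existence of completely positive lifts.

\begin{thm}[{see Theorem~\ref{thm:Main} and Corollary~\ref{cor:LP}}]\label{thm:A}
For a separable unital $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is $\ell$-closed.
\item For every $C^*$-algebra $B$ and ideal $I$, the liftable $^*$-homomorphisms $A\to B/I$ form a relatively open subset of those with a completely positive contractive lift.
\end{enumerate}
In particular, if $A$ is nuclear, or more generally has the lifting property, then $A$ is $\ell$-closed if and only if it is $\ell$-open.
\end{thm}

Neither the unit nor the lifting property can be omitted from the last statement (Examples~\ref{ex:unit} and~\ref{ex:LP}). In the commutative case no unit is needed, and we obtain a complete classification.

\begin{thm}[{see Theorem~\ref{thm:Comm}}]\label{thm:B}
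A separable commutative $C^*$-algebra $C_0(X)$ is $\ell$-closed if and only if it is semiprojective, that is, if and only if the one-point compactification of $X$ is an ANR of dimension at most one.
\end{thm}

It follows that none of $C(\mathbb D)$, $c$, $c_0$ and $C^*(\mathbb F_\infty)$ is $\ell$-closed. For the disc we give an explicit separable type I counterexample (Example~\ref{ex:normal}). For $C^*(\mathbb F_\infty)$ the opposite is asserted in \cite[Example 4.3]{OT}; we explain the discrepancy in Example~\ref{ex:free}. We also deduce that a unital UCT Kirchberg algebra is $\ell$-closed only if it is semiprojective. We do not characterize the $\ell$-closed algebras that are neither unital nor commutative beyond what is done in \cite{OT}.

The proofs start from the uniform description of $\ell$-closedness in \cite[Theorem 4.1]{OT}. Stinespring's theorem turns a completely positive lift into a multiplicative one, at the cost of replacing $B$ by a larger algebra that contains it as a corner. This use of dilations is classical \cite{Arv}, and it underlies the characterization of the lifting property in \cite{ES2}. The new observation is that $\ell$-closedness, applied to the larger algebra, moves the multiplicative lift back into the corner. The dimension bound in Theorem~\ref{thm:B} then follows from the Toeplitz obstruction on small circles used in \cite{CD,ST}.

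\section{Preliminaries}

Ideals are closed and two-sided, and $\pi_I:B\to B/I$ denotes the quotient map. We write $A^+$ for the algebra obtained by adjoining a new unit to $A$, even if $A$ is unital, and $\phi^+$ for the unital extension of a map $\phi$. If $\phi$ is completely positive and contractive (c.c.p.), then $\phi^+$ is unital and completely positive (u.c.p.).

The set $\Hom(A,B)$ of all $^*$-homomorphisms carries the point-norm topology, whose basic neighbourhoods are
\[
U_B(\phi;\F,\epsilon)\coloneqq\{\psi\in\Hom(A,B):\|\psi(a)-\phi(a)\|<\epsilon\text{ for all }a\in\F\}
\]
for finite $\F\subset A$ and $\epsilon>0$. We consider the two subsets
\[
\Hom(A,B,I)\subseteq\Homcp(A,B,I)\subseteq\Hom(A,B/I).
\]
The first consists of the \emph{liftable} $^*$-homomorphisms, those of the form $\pi_I\circ\phi$ with $\phi\in\Hom(A,B)$. The second consists of the $^*$-homomorphisms of the form $\pi_I\circ\theta$ with $\theta:A\to B$ c.c.p.

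\begin{defn}[{\cite[Definition 6.1]{Bla16}}]
A $C^*$-algebra $A$ is \emph{$\ell$-open} (respectively \emph{$\ell$-closed}) if $\Hom(A,B,I)$ is open (respectively closed) in $\Hom(A,B/I)$ for all $B$ and $I$. A unital $A$ is \emph{$\ell$-closed in the unital category} if the closedness holds when all algebras and $^*$-homomorphisms are required to be unital.
\end{defn}

For separable $A$ it suffices to test closedness on separable $B$, since a sequence of lifts generates a separable subalgebra. We use the following two characterizations.

\begin{thm}[{\cite[Theorems 3.1, 3.8 and 4.1]{OT}}]\label{thm:OT}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item $A$ is $\ell$-open if and only if for every finite $\F\subset A$ and $\epsilon>0$ there are a finite $\G\subset A$ and $\delta>0$ such that, for all $B$, $I$ and $\phi\in\Hom(A,B)$,
\[
U_{B/I}(\pi_I\circ\phi;\G,\delta)\subseteq\pi_I\circ U_B(\phi;\F,\epsilon).
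\]
\item $A$ is $\ell$-closed if and only if, with the same quantifiers,
\[
U_{B/I}(\pi_I\circ\phi;\G,\delta)\cap\Hom(A,B,I)\subseteq\pi_I\circ U_B(\phi;\F,\epsilon).
\]
\end{enumerate}
\end{thm}

A $C^*$-algebra has the \emph{lifting property} (LP) if every c.c.p.\ map from it to a quotient $B/I$ has a c.c.p.\ lift. Separable nuclear $C^*$-algebras have the LP \cite{CE}, and so does $C^*(\mathbb F_\infty)$ \cite{Kir}. We also need Arveson's theorem: for separable $A$, a point-norm limit of c.c.p.\ maps $A\to B/I$ with c.c.p.\ lifts has a c.c.p.\ lift (\cite[Theorem 6]{Arv}, \cite[Lemma C.2]{BO}).

Our explicit examples use the following algebra. Let $U$ be the bilateral shift on $\ell^2(\mathbb Z)$, let $P$ be the projection onto $\ell^2(\mathbb Z_{\geq0})$, and put $W\coloneqq C^*(U,P)$. Since $[U,P]$ is compact, $W$ is commutative modulo the compact operators, and hence of type I. Compression by $P$ and by $1-P$ gives $^*$-homomorphisms $s_+$ and $s_-$ from $W$ to the Calkin algebras of the ranges of these two projections.

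\begin{lem}\label{lem:index}
If $x\in W$ is normal and $s_+(x)=\lambda s_+(U)$ with $\lambda\neq0$, then $\|s_-(x)-1\|\geq1$.
\end{lem}

\begin{proof}
The operator $x$ is a compact perturbation of $PxP+(1-P)x(1-P)$. The first summand is Fredholm of index $-1$ on the range of $P$. If $\|s_-(x)-1\|<1$, then the second is Fredholm of index $0$ on the range of $1-P$, so $x$ is Fredholm of index $-1$. This is impossible for a normal operator.
\end{proof}

\section{Characterization of unital $\ell$-closed $C^*$-algebras}

We first record the form of Stinespring's theorem that we need.

\begin{lem}\label{lem:dilation}
Let $\psi\in\Homcp(A,B,I)$. There exist a unital $C^*$-algebra $E$, a projection $p\in E$ with $pEp=B^+$, and $^*$-homomorphisms $\rho:E\to B^+/I$ and $\Psi:A\to E$ such that
\[
\rho|_{B^+}=\pi_I\quad\text{and}\quad\rho\circ\Psi=\psi.
\]
In particular, $\rho$ is surjective and $\rho(p)=1$.
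\end{lem}

\begin{proof}
Let $\theta$ be a c.c.p.\ lift of $\psi$, and represent $B^+$ faithfully and unitally on a Hilbert space $\mathcal H$. By Stinespring's theorem, there is a unital representation $\Psi$ of $A^+$ on a Hilbert space $\mathcal H'\supseteq\mathcal H$ with $p\Psi(a)p=\theta^+(a)$, where $p$ is the projection onto $\mathcal H$. Regard $B^+$ as a subalgebra of $p\mathcal B(\mathcal H')p$, so that its unit is $p$.

Let $E$ be the $C^*$-algebra generated by $\Psi(A^+)$ and $B^+$. It is the closed span of the words
\[
x=\Psi(a_0)b_1\Psi(a_1)\cdots b_n\Psi(a_n),\qquad n\geq0,\quad a_i\in A^+,\quad b_i\in B^+.
\]
Since $b_i=pb_ip$, we have $pxp=\theta^+(a_0)b_1\theta^+(a_1)\cdots b_n\theta^+(a_n)\in B^+$. Thus $pEp=B^+$. Define $\rho(x)\coloneqq\pi_I(pxp)$ for $x\in E$. This is a self-adjoint linear contraction, and on a word as above it equals
\[
\psi^+(a_0)\pi_I(b_1)\psi^+(a_1)\cdots\pi_I(b_n)\psi^+(a_n).
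\]
As $\psi^+$ is multiplicative, so is $\rho$. The two required identities are special cases of this formula.
\end{proof}

The next proposition is the key step. We state it for a central element rather than a unit, as this is needed in Section~\ref{sec:Comm}. If $z\in A$ is a central positive contraction, say that a $^*$-homomorphism $\phi$ on $A$ is \emph{supported by $z$} if $\phi(za)=\phi(a)$ for all $a\in A$. In this case $\phi(z)$ is a projection that acts as a unit on $\phi(A)$.

\begin{prop}\label{prop:key}
Let $A$ be a separable $\ell$-closed $C^*$-algebra and $z\in A$ a central positive contraction. For every finite $\F\subset A$ and $\epsilon>0$ there are a finite $\G\subset A$ and $\delta>0$ with the following property. If $\phi\in\Hom(A,B)$ and $\psi\in\Homcp(A,B,I)$ are supported by $z$, and $\psi\in U_{B/I}(\pi_I\circ\phi;\G,\delta)$, then $\psi$ has a lift in $U_B(\phi;\F,\epsilon)$.
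\end{prop}

\begin{proof}
We may assume that $\epsilon\leq1$, that $\F$ consists of contractions, and that $z\in\F$. Put $\gamma\coloneqq\epsilon/9$, and obtain $\G$ and $\delta$ by applying Theorem~\ref{thm:OT}(ii) to $\F$ and $\gamma$.

Given $\phi$ and $\psi$, take $E,p,\rho,\Psi$ from Lemma~\ref{lem:dilation}, and regard $\phi$ as a map into $pEp\subseteq E$. Then $\rho\circ\phi=\pi_I\circ\phi$, and this is within $\delta$ of $\rho\circ\Psi=\psi$ on $\G$. Theorem~\ref{thm:OT}(ii), applied to the algebra $E$ and the ideal $\ker\rho$, gives a $^*$-homomorphism $\alpha:A\to E$ with
\begin{equation}\label{eq:alpha}
\rho\circ\alpha=\psi\quad\text{and}\quad\|\alpha(a)-\phi(a)\|<\gamma\quad\text{for all }a\in\F.
\end{equation}
It remains to move $\alpha$ into the corner $pEp$ without changing $\rho\circ\alpha$.

The positive contraction $\alpha(z)$ is within $\gamma$ of the projection $e\coloneqq\phi(z)$, so its spectrum lies in $[0,\gamma]\cup[1-\gamma,1]$. Let $q\in E$ be its spectral projection for $[1-\gamma,1]$. Then $\|q-e\|<2\gamma$, and $q$ commutes with $\alpha(A)$ because $z$ is central. Also $\rho(q)=\psi(z)$, because $\psi(z)$ is a projection. Hence $\beta(a)\coloneqq q\alpha(a)$ defines a $^*$-homomorphism $A\to qEq$. Since $\psi$ and $\phi$ are supported by $z$, \eqref{eq:alpha} gives
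\begin{equation}\label{eq:beta}
\rho\circ\beta=\psi\quad\text{and}\quad\|\beta(a)-\phi(a)\|=\|q\alpha(a)-e\phi(a)\|<3\gamma\quad\text{for all }a\in\F.
\end{equation}

As $e\leq p$, we have $\|(1-p)q\|<2\gamma$, and so $\|q-qpq\|<4\gamma^2$. Thus $qpq$ is invertible in $qEq$, and we may define
\[
w\coloneqq pq(qpq)^{-1/2}.
\]
Then $w^*w=q$ and $pw=w$. Since $\rho(p)=1$, we have $\rho(w)=\rho(q)$. Moreover,
\[
\|w-q\|\leq\|(qpq)^{-1/2}-q\|+\|pq-q\|\leq(1-4\gamma^2)^{-1/2}-1+2\gamma\leq3\gamma.
\]
Therefore $\eta(a)\coloneqq w\beta(a)w^*$ defines a $^*$-homomorphism $\eta:A\to pEp=B^+$ with $\pi_I\circ\eta=\rho\circ\eta=\psi$. Since $\psi$ takes values in $B/I$, the map $\eta$ takes values in $B$. Finally, \eqref{eq:beta} yields $\|\eta(a)-\phi(a)\|<6\gamma+3\gamma=\epsilon$ for all $a\in\F$.
\end{proof}

\begin{thm}\label{thm:Main}
For a separable unital $C^*$-algebra $A$, the following are equivalent:
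\begin{enumerate}
\item $A$ is $\ell$-closed.
\item $\Hom(A,B,I)$ is relatively open in $\Homcp(A,B,I)$ for all $B$ and $I$.
\item For every finite $\F\subset A$ and $\epsilon>0$ there are a finite $\G\subset A$ and $\delta>0$ such that, for all $B$, $I$ and $\phi\in\Hom(A,B)$,
\[
U_{B/I}(\pi_I\circ\phi;\G,\delta)\cap\Homcp(A,B,I)\subseteq\pi_I\circ U_B(\phi;\F,\epsilon).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii) is Proposition~\ref{prop:key} with $z=1_A$. The implication (iii)$\Rightarrow$(i) follows from Theorem~\ref{thm:OT}(ii), and (iii)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii). We combine the product construction of \cite[Theorem 4.1]{Bla16} and \cite[Theorem 3.1]{OT} with Arveson's theorem. Suppose that (iii) fails for $\F$ and $\epsilon$. By separability, there are $\phi_n\in\Hom(A,B_n)$ and $\psi_n\in\Homcp(A,B_n,I_n)$ such that
\[
\epsilon_n(a)\coloneqq\|\psi_n(a)-\pi_{I_n}(\phi_n(a))\|\to0\quad\text{for all }a\in A,
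\]
while no $\psi_n$ has a lift in $U_{B_n}(\phi_n;\F,\epsilon)$. Let $\theta_n$ be a c.c.p.\ lift of $\psi_n$. Put $B\coloneqq\prod_nB_n$, $I\coloneqq\bigoplus_nI_n$ and $\phi\coloneqq(\phi_n)_n$. For $m\leq k$, set
\[
\alpha_{m,k}\coloneqq\pi_I\circ(\phi_1,\dots,\phi_{m-1},\theta_m,\dots,\theta_k,\phi_{k+1},\dots).
\]
This map is multiplicative, so it lies in $\Homcp(A,B,I)$. For $k<l$ we have $\|\alpha_{m,k}(a)-\alpha_{m,l}(a)\|\leq\sup_{n>k}\epsilon_n(a)$. Hence $\alpha_m\coloneqq\lim_k\alpha_{m,k}$ exists, and it lies in $\Homcp(A,B,I)$ by Arveson's theorem. Similarly,
\[
\|\alpha_m(a)-\pi_I(\phi(a))\|\leq\sup_{n\geq m}\epsilon_n(a),
\]
so $\alpha_m\to\pi_I\circ\phi$. By (ii), some $\alpha_m$ lifts to a $^*$-homomorphism $(\eta_n)_n:A\to B$. Passing to the quotient $B_n/I_n$ shows that $\eta_n$ lifts $\psi_n$ for $n\geq m$. Passing to $B/\bigoplus_nB_n$ shows that $\|\eta_n(a)-\phi_n(a)\|\to0$ for all $a\in A$. For large $n$ this contradicts the choice of $\psi_n$.
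\end{proof}

\begin{cor}\label{cor:LP}
Let $A$ be a separable $C^*$-algebra with the LP.
\begin{enumerate}
\item If $A$ is unital, then $A$ is $\ell$-closed if and only if it is $\ell$-open.
\item In general, $A$ is $\ell$-open if and only if $A^+$ is $\ell$-closed.
\end{enumerate}
\end{cor}

\begin{proof}
The LP gives $\Homcp(A,B,I)=\Hom(A,B/I)$, so (i) follows from Theorem~\ref{thm:Main}.

For (ii), suppose first that $A^+$ is $\ell$-closed, and let $\phi\in\Hom(A,B)$. For every $\psi\in\Hom(A,B/I)$, the map $\psi^+$ has a u.c.p.\ lift to $B^+$. If $\psi$ is close enough to $\pi_I\circ\phi$, then Theorem~\ref{thm:Main} shows that $\psi^+$ is liftable. Restricting a lift to $A$ gives a lift of $\psi$ with values in $B$. Thus $A$ is $\ell$-open.

Conversely, let $A$ be $\ell$-open, and take $\G$ and $\delta$ from Theorem~\ref{thm:OT}(i) for any $\F$ and $\epsilon$. Suppose that $\phi_n\in\Hom(A^+,B)$ and $\pi_I\circ\phi_n\to\psi$. Put $p_n\coloneqq\phi_n(1)$. For large $n$ there are unitaries $v_n\in B^+/I$ with $v_n\psi(1)v_n^*=\pi_I(p_n)$ and $v_n\to1$. Fix $n$ so large that $v_n$ lifts to a unitary $u\in B^+$ and $\mathrm{Ad}\,v_n\circ\psi$ is within $\delta$ of $\pi_I\circ\phi_n$ on $\G$. Then $\mathrm{Ad}\,v_n\circ\psi|_A$ lifts to a $^*$-homomorphism $A\to p_nBp_n$. Extending this by $1\mapsto p_n$ and conjugating by $u^*$ gives a lift of $\psi$.
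\end{proof}

\section{Properties and examples of $\ell$-closed $C^*$-algebras}

The next result was known for $\ell$-open algebras \cite[Corollary 3.2]{OT}. It does not require the LP.

\begin{cor}\label{cor:path}
Let $A$ be a separable unital $\ell$-closed $C^*$-algebra. For every finite $\F\subset A$ and $\epsilon>0$ there are a finite $\G\subset A$ and $\delta>0$ such that, for all $D$ and $\phi_0\in\Hom(A,D)$, every $\phi_1\in U_D(\phi_0;\G,\delta)$ is joined to $\phi_0$ by a path in $U_D(\phi_0;\F,\epsilon)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:Main}(iii) with $B=C([0,1],D)$, $I=C_0((0,1),D)$, and $\phi$ the constant path at $\phi_0$. The $^*$-homomorphism $(\phi_0,\phi_1):A\to D\oplus D=B/I$ has the c.c.p.\ lift $t\mapsto(1-t)\phi_0+t\phi_1$.
\end{proof}

\begin{cor}
A unital Kirchberg algebra $A$ satisfying the UCT is $\ell$-closed if and only if it is semiprojective.
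\end{cor}

\begin{proof}
Semiprojective algebras are $\ell$-closed \cite[Corollary 6.2]{Bla16}. For the converse, Enders proved that UCT Kirchberg algebras with finitely generated $K$-theory are semiprojective \cite{End}. So we assume that $A$ is $\ell$-closed and show that $K_*(A)$ is finitely generated.

We use two parts of the Kirchberg--Phillips theory \cite[Chapter 8]{Ror}. First, $A$ is the closure of an increasing union of unital UCT Kirchberg algebras $A_n$ with finitely generated $K$-theory. Second, if $C$ is a unital and $D$ a stable Kirchberg algebra, then every class in $KK(C,D)$ contains a non-zero $^*$-homomorphism, which is unique up to approximate unitary equivalence.

By Corollary~\ref{cor:path}, there are $\G$ and $\delta$ such that $^*$-homomorphisms on $A$ that are within $\delta$ on $\G$ are homotopic. Choose $n$ such that each element of $\G$ is within $\delta/3$ of $A_n$. Let $D$ be a stable Kirchberg algebra with $K_0(D)=K_1(D)=\mathbb Q/\mathbb Z$. If $K_*(A_n)\to K_*(A)$ is not onto, then there is a non-zero graded homomorphism $h:K_*(A)\to K_*(D)$ vanishing on its image. As $\mathbb Q/\mathbb Z$ is divisible, the UCT identifies $KK(C,D)$ with $\Hom(K_*(C),K_*(D))$ for $C=A$ and $C=A_n$. Choose non-zero $\alpha,\beta\in\Hom(A,D)$ with $\alpha_*=h$ and $\beta_*=0$. Their restrictions to $A_n$ are approximately unitarily equivalent, so a unitary conjugate of $\beta$ is within $\delta$ of $\alpha$ on $\G$. Then $h=\alpha_*=\beta_*=0$, a contradiction.
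\end{proof}

\begin{ex}\label{ex:free}
The algebra $C^*(\mathbb F_\infty)$ is unital and has the LP, and it is not $\ell$-open \cite[Example 6.4]{Bla16}. By Corollary~\ref{cor:LP}, it is not $\ell$-closed. The argument to the contrary in \cite[Example 4.3]{OT} defines a $^*$-homomorphism by following one $^*$-homomorphism on the first $n$ generators and another on the remaining ones. This is legitimate only if the two agree on the unit. That argument therefore proves $\ell$-closedness in the unital category.

Here is a direct check. Let $u_1,u_2,\dots$ be the generators, and define $\phi,\psi_n:C^*(\mathbb F_\infty)\to W$ by
\[
\phi(u_k)\coloneqq P,\qquad\psi_n(u_k)\coloneqq\begin{cases}1,&k\leq n,\\U,&k>n.\end{cases}
\]
Then $s_+\circ\psi_n\to s_+\circ\phi$. If $C^*(\mathbb F_\infty)$ were $\ell$-closed, Theorem~\ref{thm:OT}(ii) would give, for large $n$, a $^*$-homomorphism $\eta$ into $W$ with $s_+\circ\eta=s_+\circ\psi_n$ and $\|\eta(1)-P\|<1$. The inequality forces $s_-\circ\eta=0$. The unitary $x\coloneqq\eta(u_{n+1})+1-\eta(1)$ then satisfies $s_+(x)=s_+(U)$ and $s_-(x)=1$, contradicting Lemma~\ref{lem:index}.
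\end{ex}

\begin{ex}\label{ex:unit}
The universal $C^*$-algebra $A$ generated by a sequence of projections is $\ell$-closed but not $\ell$-open \cite[Example 6.3]{Bla16}. It has the LP, since the LP passes to countable free products (Boca's theorem; see \cite[Section 3]{ES2}). So the unit is needed in Corollary~\ref{cor:LP}(i). By Corollary~\ref{cor:LP}(ii), $A^+$ is not $\ell$-closed. Thus $\ell$-closedness does not pass to unitizations.
\end{ex}

\begin{ex}\label{ex:LP}
The LP is also needed, even for finitely generated algebras. Since $\mathcal B(\ell^2)$ fails the local lifting property \cite{JP}, there are a finite-dimensional operator system $S$, a unital $C^*$-algebra $B_0$ with an ideal $I_0$, and a u.c.p.\ map $f:S\to B_0/I_0$ with no u.c.p.\ lift. Let $A$ be the universal $C^*$-algebra of $S$ \cite{KW}. It is generated by $S$, and every u.c.p.\ map from $S$ to a unital $C^*$-algebra extends to a unital $^*$-homomorphism on $A$. Fix a state $\omega$ on $A$.

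To see that $A$ is $\ell$-closed, let $\psi:A\to B/I$ be a limit of liftable $^*$-homomorphisms. Since $\mathbb C$ is $\ell$-closed, $\psi(1)$ lifts to a projection $p\in B$. By Arveson's theorem, $\psi$ has a c.c.p.\ lift $\theta$. The map
\[
x\mapsto p\theta(x)p+\omega(x)\bigl(p-p\theta(1)p\bigr)
\]
is a u.c.p.\ map $S\to pBp$ lifting $\psi|_S$. Its extension to a $^*$-homomorphism on $A$ lifts $\psi$.

The u.c.p.\ maps $tf+(1-t)\omega(\cdot)1$ on $S$ extend to a continuous path $(\psi_t)_{t\in[0,1]}$ in $\Hom(A,B_0/I_0)$, and $\psi_0$ is liftable. If $A$ were also $\ell$-open, then by connectedness $\psi_1$ would have a lift $\eta$. But then $\eta|_S+\omega(\cdot)(1-\eta(1))$ would be a u.c.p.\ lift of $f$. Hence $A$ is not $\ell$-open.
\end{ex}

\section{Commutative $\ell$-closed $C^*$-algebras}\label{sec:Comm}

A $C^*$-algebra $A$ is $\ell$-closed if and only if $A^+$ is $\ell$-closed in the unital category. Indeed, for unital $B$, the unital $^*$-homomorphisms $A^+\to B$ correspond homeomorphically to the $^*$-homomorphisms $A\to B$. For general $B$, any lift to $B^+$ of a map into $B/I$ takes values in $B$.

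In particular, for a compact metric space $Y$, the $\ell$-closedness of $C_0(Y\setminus\{y_0\})$ does not depend on the point $y_0$. This freedom lets us apply Proposition~\ref{prop:key} near every point of $Y$.

\begin{lem}\label{lem:local}
Let $Y$ be a compact metric space such that $C(Y)$ is $\ell$-closed in the unital category. Then each $y\in Y$ has a closed neighbourhood $N$ with the following property. For every unital $C^*$-algebra $B$, ideal $I$, and unital $^*$-homomorphism $\sigma:C(N)\to B/I$, the map $f\mapsto\sigma(f|_N)$ lifts to a unital $^*$-homomorphism $C(Y)\to B$.
\end{lem}

\begin{proof}
This is trivial if $Y=\{y\}$. Otherwise pick $y_0\neq y$ and put $A\coloneqq C_0(Y\setminus\{y_0\})$, which is $\ell$-closed. Choose a positive contraction $z\in A$ that equals $1$ near $y$. Obtain $\G$ and $\delta$ from Proposition~\ref{prop:key} with $\F=\{z\}$ and $\epsilon=1$. Let $N$ be a closed neighbourhood of $y$ on which $z=1$ and $|g-g(y)|\leq\delta/2$ for all $g\in\G$.

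Given $\sigma$, define $\phi(a)\coloneqq a(y)1_B$ and $\psi(a)\coloneqq\sigma(a|_N)$ for $a\in A$. Both maps are supported by $z$, and $\psi\in U_{B/I}(\pi_I\circ\phi;\G,\delta)$. Since $A$ is separable and nuclear, $\psi$ has a c.c.p.\ lift. By Proposition~\ref{prop:key}, $\psi$ lifts to a $^*$-homomorphism $A\to B$. Its unital extension to $A^+=C(Y)$ is the required lift.
\end{proof}

\begin{thm}\label{thm:Comm}
Let $X$ be a second countable locally compact Hausdorff space. Let $Y=X\cup\{\infty\}$ be its one-point compactification, with $\infty$ isolated if $X$ is compact. The following are equivalent:
\begin{enumerate}
\item $C_0(X)$ is $\ell$-closed.
\item $C_0(X)$ is $\ell$-open.
\item $C_0(X)$ is semiprojective.
\item $Y$ is an ANR and $\dim(Y)\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
(iv)$\Rightarrow$(iii) is the theorem of S{\o}rensen and Thiel \cite[Theorem 1.2]{ST}, together with the fact that a non-unital $C^*$-algebra is semiprojective whenever its unitization is \cite[Corollary 2.16]{Bla85}. The implication (iii)$\Rightarrow$(ii) is \cite[Corollary 6.2]{Bla16}, and (ii)$\Rightarrow$(i) is \cite[Corollary 3.10]{OT}.

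(i)$\Rightarrow$(iv). The algebra $C(Y)=C_0(X)^+$ is $\ell$-closed in the unital category. Fix $y\in Y$, and let $N$ be as in Lemma~\ref{lem:local}.

Embed $Y$ in the Hilbert cube $Q$. Apply the lemma with $B=C(Q)$, $B/I=C(N)$ and $\sigma$ the identity. By Gelfand duality, we obtain a continuous map $r:Q\to Y$ that fixes every point of $N$. If $V$ is the interior of $N$ in $Y$, then $r$ retracts the open set $r^{-1}(V)\subseteq Q$ onto $V$, so $V$ is an ANR. Thus every point of $Y$ has an open neighbourhood that is an ANR. By Hanner's theorem \cite{Han}, $Y$ is an ANR.

Next, $N$ contains no circle. Suppose that $j:\mathbb T\to N$ is an embedding. Apply the lemma with $B$ the Toeplitz algebra, $B/I=C(\mathbb T)$ and $\sigma(f)=f\circ j$. By Tietze's theorem, some $f\in C(Y)$ satisfies $f\circ j=\mathrm{id}_{\mathbb T}$. The lift sends $f$ to a normal compact perturbation of the unilateral shift, which the Fredholm index forbids.

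By compactness, there is now $\lambda>0$ such that no subset of $Y$ of diameter less than $\lambda$ contains a circle. Being a compact ANR, $Y$ has finitely many components, each of which is a Peano continuum. It is therefore a finite union of Peano continua of diameter less than $\lambda$ \cite[Theorem 8.10]{Nad}. A Peano continuum containing no circle has dimension at most one \cite[Proposition 3.1]{CD}. By the sum theorem for closed subsets, $\dim(Y)\leq1$.
\end{proof}

The proof also shows that, for a compact metric space $Y$, the algebra $C(Y)$ is $\ell$-closed in the unital category only if it is semiprojective.

\begin{ex}
A convergent sequence together with its limit is not locally connected, so neither $c$ nor $c_0$ is $\ell$-closed. If $X$ is a finite CW-complex, then $C(X)$ is $\ell$-closed if and only if $\dim(X)\leq1$.
\end{ex}

\begin{ex}\label{ex:normal}
We give an explicit separable type I $C^*$-algebra $B$ with an ideal $I$ such that
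\[
\{x+k:x\in B\text{ normal},\ k\in I\}
\]
is not norm-closed. Let $B$ be the algebra of norm-convergent sequences in $W$, and let $I$ consist of the sequences in $\ker s_+$ that tend to $0$. Define elements of $B$ by
\[
t\coloneqq\Bigl(\tfrac1nPUP+1-P\Bigr)_{n\geq1},\qquad
x^{(m)}\coloneqq\Bigl(U,\tfrac12U,\dots,\tfrac1mU,1-P,1-P,\dots\Bigr).
\]
Each $x^{(m)}$ is a normal contraction. The first $m$ entries of $t-x^{(m)}$ lie in $\ker s_+$, and the remaining ones have norm at most $1/(m+1)$. Hence $\pi_I(x^{(m)})\to\pi_I(t)$.

Suppose that $(x_n)_n\in t+I$ is normal. Then $s_+(x_n)=\frac1ns_+(U)$ for every $n$, and $s_-(x_n)\to1$. For large $n$ this contradicts Lemma~\ref{lem:index}. Thus $\pi_I(t)$ is a limit of images of normal contractions, but it has no normal preimage.
\end{ex}

\end{document}
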